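\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\hgt}{\mathop{\rm ht}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Lowering the chromatic number\\ of a Kneser graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $k \ge 2$ more than $2.03^{k-1}/k$ vertices must be
deleted from the Kneser graph $K(n,k)$ before its chromatic number drops.
This proves a conjecture of Kiselev and Kupavskii.
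\end{abstract}

\section{Introduction}
By a theorem of Lov\'asz (\S\ref{sec:KL}), $n-2k+1$ intersecting families
cannot cover all $k$-subsets of an $n$-set. In work on random Kneser graphs
and on unions of intersecting families the question arises how many sets
they must miss, cf.~\cite{KK,NW}. We prove that this number is
exponential in $k$, uniformly in $n$.

Let $n \ge 2k$ and $[n] = \{1,\ldots,n\}$. The vertices of the Kneser
graph $K(n,k)$ are the $k$-subsets of $[n]$, and its edges are the
disjoint pairs, so that its cocliques are the intersecting families.
Let $D(n,k)$ be the smallest number of vertices whose deletion lowers
the chromatic number.

\begin{Theorem}\label{thm:Main}
If $k \ge 2$ and $n \ge 2k$, then $D(n,k) > 2.03^{k-1}/k$.
\end{Theorem}

Kiselev and Kupavskii \cite[\S2.1, Conjecture 1]{KK} conjectured that
$D(n,k) \ge c^k$ for some absolute constant $c > 1$, and this follows.
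The previous lower bound was $2k$, see \cite{NW}. Kiselev and Kupavskii
also suggested that the true base is 3. That we do not prove.

The theorem is a special case of a statement about simplicial complexes.
For $z \in \RR^n$ write $z = z^+ - z^-$, where $z^+$ and $z^-$ are
nonnegative and have disjoint supports. For a simplicial complex $\Delta$
on $[n]$, with $\emptyset \in \Delta$, let $C(\Delta)$ be the set of
nonzero $z$ for which the supports of $z^+$ and $z^-$ both belong to
$\Delta$. This is the cone over the {\em deleted join} of $\Delta$,
without its apex. If $W = -W$ is a subset of $\RR^n \setminus \{0\}$,
let $w \in H^1(W/\pm;\FF_2)$ be the class of the double cover
$W \to W/\pm$. The {\em height} $\hgt W$ is the smallest $m$ with
$w^m = 0$. Thus $\RR^m \setminus \{0\}$ has height $m$.

\begin{Theorem}\label{thm:Complex}
If $k \ge 2$ and $\hgt C(\Delta) \ge 2k-1$, then $\Delta$ has more than
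$2.03^{k-1}/k$ faces of size $k$.
\end{Theorem}

The proof compares two estimates for a Gaussian volume.
In \S\ref{sec:Volume} we see that a cone of height $h$ has at least the
$h$-dimensional Gaussian volume of a linear $h$-space, and that this
remains true after an odd deformation. In \S\ref{sec:Join} both theorems
are reduced to a bound on the number of facets of a pure complex.
The cone is a union of orthants, and adding up their volumes gives a bound
with base 2. To get past 2 we use that the orthants meet at an angle, so
that the cone can be made smaller. A suitable deformation is built in
\S\ref{sec:Deformation}, and its volume is estimated in
\S\ref{sec:Facets}.

Examples showing the limits of these bounds are given in
\S\ref{sec:Examples}, and \S\ref{sec:Hyper} extends
Theorem \ref{thm:Main} to Kneser hypergraphs of even uniformity.
Logarithms are natural, and $|z|$ is the Euclidean norm of a vector $z$.

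\section{The Kneser-Lov\'asz theorem}\label{sec:KL}
Lov\'asz \cite{Lovasz} proved that $K(n,k)$ has chromatic number
$n-2k+2$. So $D(n,k)$ is the smallest number of $k$-sets missed by
$n-2k+1$ intersecting families. Schrijver \cite{Schrijver} found a
vertex-critical subgraph with the same chromatic number, consisting of
the $k$-sets without two neighbours in a fixed cyclic order. The deleted
vertices must meet every copy of this subgraph. Averaging over the copies
is effective when $n$ is close to $2k$, but for $n$ much larger than $k^2$
each copy contains nearly all vertices.

Erd\H{o}s and Hajnal asked, more generally, for the largest union of $j$
intersecting families of $k$-sets. For $j = 1$ the answer is the
Erd\H{o}s-Ko-Rado theorem \cite{EKR}. For ranges in which a union of stars
is best, see \cite{FF,EL}. Naserasr and Wang \cite{NW} describe the
history, including the appearance of the case $j = n-2k+1$ in the problem
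list of the DIMACS/DIMATIA/R\'enyi working group. They announce the bound
$D(n,k) \ge 2k$ for $k \ge 3$ and $n > 2k$, and that connectivity of the
neighbourhood complex gives no more. They conjecture that
$D(n,k) = 3^{k-1}$ for $n \ge 3k-2$.

\medskip
The passage from colourings to deleted joins is due to Sarkaria
\cite{Sarkaria}. Its relevance here was pointed out by Frick, and led
Kiselev and Kupavskii to a conjecture on the ${\mathbb Z}_2$-index of the
deleted join of a complex with few faces of size $k$, see
\cite[\S2.1]{KK}. Theorem \ref{thm:Complex} is a statement of this kind,
with the height in place of the index.

That a triangulated sphere with a free simplicial involution has at least
as many facets as a cross polytope goes back to B\'ar\'any and Lov\'asz
\cite{BL}, who treated centrally symmetric polytopes. This is the count
behind the base 2. Lower bounds for volumes obtained from the Borsuk-Ulam
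theorem and Crofton's formula are familiar from the theory of waists,
cf.~\cite{Gromov}, and Lemma \ref{lem:Volume} below is a variant of these.

\section{The volume lemma}\label{sec:Volume}
We use two standard properties of the height (cf.~\cite{Yang,CF}).
If there is an odd continuous map $W \to W'$, then $\hgt W \le \hgt W'$.
If $W$ is the union of two symmetric relatively open sets $U,U'$, then
$\hgt W \le \hgt U + \hgt U'$.

Let $r \ge 1$, let $\cS$ be a family of $r$-subsets of $[n]$, and let
$\Pi$ be the complex of all subsets of members of $\cS$. For disjoint
$S,T$, let $O(S,T)$ be the orthant of vectors that are positive on $S$,
negative on $T$, and zero elsewhere. Then $C(\Pi)$ is the union of the
$2r$-dimensional orthants $O(S,T)$ with $S,T \in \cS$ disjoint, and
finitely many orthants of smaller dimension.

Call a map $\Psi : C(\Pi) \cup \{0\} \to \RR^n$ a {\em deformation} when
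it is odd, $\Psi(z)-z$ is bounded, and on the closure of each of these
orthants $\Psi$ is the restriction of a smooth map. In particular $\Psi$
is continuous and $\Psi(0) = 0$. Let $J_\Psi$ be its $2r$-dimensional
Jacobian.

\begin{Lemma}\label{lem:Volume}
If $\hgt C(\Pi) \ge 2r$ and $\Psi$ is a deformation, then
$$\sum_{(S,T)} \int_{O(S,T)} J_\Psi(z)\, e^{-|\Psi(z)|^2/2}\,dz
\;\ge\; (2\pi)^r ,$$
where the sum is over the ordered pairs of disjoint members of $\cS$.
\end{Lemma}
\Proof
Put $h = 2r$, $W = C(\Pi)$ and $Z = \Psi(W)$. For $\rho > 0$ let $Z_\rho$
be the set of points of $Z$ of norm $\rho$. We claim that $Z_\rho$ meets
the kernel of every linear map $L : \RR^n \to \RR^{h-1}$.

Suppose not. Consider the symmetric open subsets
$$U_0 = \{L\Psi \ne 0\},\quad U_- = U_0 \cup \{|\Psi| < \rho\},\quad
U_+ = U_0 \cup \{|\Psi| > \rho\}$$
of $W$. Then $U_- \cup U_+ = W$ and $U_- \cap U_+ = U_0$. The odd map
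$L\Psi$ shows that $w^{h-1}$ vanishes on $U_0/\pm$. By the Mayer-Vietoris
sequence there is a class $u \in H^{h-1}(W/\pm;\FF_2)$ that restricts to
$w^{h-1}$ on $U_-/\pm$ and to 0 on $U_+/\pm$. Now $U_-$ contains the
intersection of $W$ with a small sphere about 0, and $U_+$ contains its
intersection with a large sphere. Both intersections are equivariant
deformation retracts of $W$. Hence $u = w^{h-1}$ and $u = 0$, contrary to
$\hgt W \ge h$. This proves the claim.

Since $Z_\rho = -Z_\rho$, every linear subspace of codimension $h-1$ meets
$Z_\rho$ in at least two points. Let $\cH^m$ denote Hausdorff measure.
The set $Z$ is countably $h$-rectifiable, so that for almost all $\rho$
the set $Z_\rho$ is countably $(h-1)$-rectifiable up to a null set
\cite[3.2.22]{Federer}. By Crofton's formula on the sphere
\cite[3.2.48]{Federer}, the quotient
$\cH^{h-1}(Z_\rho)/\cH^{h-1}(\rho S^{h-1})$ is then half the average
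number of points of $Z_\rho$ in a subspace of codimension $h-1$. So it is
at least 1. The norm is a 1-Lipschitz function, and the coarea formula
gives
$$\int_Z e^{-|z|^2/2}\,d\cH^h \ge
\int_0^\infty e^{-\rho^2/2}\,\cH^{h-1}(\rho S^{h-1})\,d\rho
= (2\pi)^{h/2}.$$
The orthants of smaller dimension have images of $\cH^h$-measure zero.
By the area formula, the sum in the statement is at least the left-hand
side.
\qed

For $\Psi$ the identity every term equals $(2\pi)^r/4^r$, and we find
$|\cS| \ge 2^r$. We shall prove the following.

\begin{Proposition}\label{prop:Facets}
If $\hgt C(\Pi) \ge 2r$, then $|\cS| > 2.03^r$.
\end{Proposition}

\section{Colourings and deleted joins}\label{sec:Join}
In this section we derive both theorems from
Proposition \ref{prop:Facets}. The first step is Sarkaria's argument.

\begin{Lemma}\label{lem:Sarkaria}
Let $\cA_1,\ldots,\cA_j$ be intersecting families of $k$-subsets of $[n]$,
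and let $\Delta$ consist of the subsets of $[n]$ that contain no member
of any $\cA_i$. Then $\hgt C(\Delta) \ge n-j$.
\end{Lemma}
\Proof
Define an odd continuous map $\Phi : \RR^n \to \RR^j$ by
$$\Phi_i(z) = \sum_{A \in \cA_i} \prod_{v \in A} z^+_v -
\sum_{A \in \cA_i} \prod_{v \in A} z^-_v .$$
As $\cA_i$ is intersecting, at most one of the two sums is nonzero.
So $\Phi$ has no zero on the complement of $C(\Delta)$ in
$\RR^n \setminus \{0\}$, and this open set has height at most $j$.
The set $C(\Delta)$ is the cone over a symmetric subcomplex of the boundary
of the cross polytope. It therefore has a symmetric open neighbourhood in
$\RR^n \setminus \{0\}$ with an odd retraction onto it. Hence
$n \le j + \hgt C(\Delta)$.
\qed

The faces of size $k$ of this complex are the $k$-sets missed by the
$\cA_i$. Taking $j = n-2k+1$, we see that Theorem \ref{thm:Complex}
implies Theorem \ref{thm:Main}.

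The complex $\Delta$ contains all sets of size less than $k$, and may
have faces of size greater than $k$. The next lemma removes the faces
that we cannot count.

\begin{Lemma}\label{lem:Shadow}
Let $k \ge 2$ and $\hgt C(\Delta) \ge 2k-1$. Let $\cS$ be the family of
$(k-1)$-sets contained in a face of $\Delta$ of size $k$, and let $\Pi$
be the complex it generates. Then $\hgt C(\Pi) \ge 2k-2$.
\end{Lemma}
\Proof
Let $\Sigma$ be the deleted join of $\Delta$. Its simplices are the
pairs $(X,Y)$ of disjoint faces, not both empty, of dimension $|X|+|Y|-1$.
The antipodal map $\tau$ interchanges $X$ and $Y$. Chains are taken mod 2.

Since $w^{2k-2} \ne 0$, there is a cellular $(2k-2)$-cycle $\zeta$ in
$\Sigma/\tau$ with $\ip{w^{2k-2}}{\zeta} = 1$. A simplex $(X,Y)$ of this
dimension has $|X| \ne |Y|$. Lift $\zeta$ to a chain $c$ by choosing for
each cell the lift with $|X| > |Y|$, that is, with $|X| \ge k$. Then
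$c + \tau c$ is a cycle. So $\partial c = \partial\tau c$ is invariant,
and is the full preimage of a $(2k-3)$-cycle $\zeta'$ in $\Sigma/\tau$.
The map $\zeta \mapsto \zeta'$ is the connecting homomorphism in the Gysin
sequence of the double cover, which is the cap product with $w$.
Therefore $\ip{w^{2k-3}}{\zeta'} = 1$.

A simplex $(X,Y)$ of $\partial c$ has codimension 1 in a simplex of $c$,
and also in a simplex of $\tau c$. So $|X|,|Y| \ge k-1$, and equality
holds for both, since $|X|+|Y| = 2k-2$. The two larger simplices then show
that $X,Y \in \cS$. Thus $\zeta'$ lies in the quotient of the deleted
join of $\Pi$, and $w^{2k-3}$ is nonzero there.
\qed

If $\Delta$ has $f$ faces of size $k$, then $|\cS| \le kf$. So
Proposition \ref{prop:Facets}, with $r = k-1$, implies
Theorem \ref{thm:Complex}.

\section{A deformation of the cone}\label{sec:Deformation}
Let $\cS$ and $\Pi$ be as in \S\ref{sec:Volume}, and put
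$N = |\cS| \ge 1$. We take a random sample of the support of a vector,
guess from the sample which other points lie in the support, and push the
vector in the direction of those points. The guess is good because $N$ is
small, and it varies slowly because the sample is random.

For $R \subseteq [n]$ let $d(R)$ be the number of members of $\cS$
containing $R$. For $R \in \Pi$ and $v \in [n]$ put
$$p_v(R) = \frac{d(R \cup \{v\})}{d(R \setminus \{v\})}, \qquad
m_v(R) = \log \max (1,\, 25\,p_v(R)),$$
and let $m(R) = (m_v(R))_v \in \RR^n$. We have $0 \le p_v(R) \le 1$ and
$\sum_{v \notin R} p_v(R) = r - |R|$, so that $\sum_v p_v(R) \le r$.
From $\log s \le s/e$ and $\log s \le 2\sqrt{s}/e$ we get
\begin{equation}\label{eq:m}
m_v(R) \le \frac{25}{e}\,p_v(R), \qquad |m(R)|^2 \le \frac{100}{e^2}\,r .
\end{equation}

Put $\eta(s) = 1 - e^{-s^2}$. Let $U_1,\ldots,U_n$ be independent and
uniform on $[0,1]$. For a nonnegative vector $x$ with support in $\Pi$,
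and $0 \le t \le 1$, define
$$R_t = \{ v \mid U_v < t\,\eta(x_v) \}, \qquad
F(x) = \frac{1}{40} \int_0^1 \EE\, m(R_t)\,dt .$$
Note that $R_t$ is contained in the support of $x$, and that
$0 \le F_v(x) \le \frac{1}{40}\log 25$. On the vectors supported in a
given $S \in \cS$, the map $F$ is a polynomial in the $\eta(x_v)$,
$v \in S$. Hence
$$\Psi(z) = z + F(z^+) - F(z^-)$$
is a deformation. Since $m_v(R)$ does not depend on whether $v \in R$,
we have $\partial_v F_v = 0$ for $v \in S$, where
$\partial_v = \partial/\partial x_v$.

In the next two lemmas $x$ is nonnegative with support $S \in \cS$.

\begin{Lemma}\label{lem:Slow}
$\sum_{u \in S} |\partial_u F(x)|^2 \le r/(9e^2)$.
\end{Lemma}
\Proof
Fix $0 < t \le 1$. Put $\pi_u = t\,\eta(x_u)$ and $G = \EE\,m(R_t)$.
The random variables
$\chi_u = (1_{u \in R_t} - \pi_u)/\sqrt{\pi_u(1-\pi_u)}$, $u \in S$, are
orthonormal, and
$\EE\,\chi_u m(R_t) = \sqrt{\pi_u(1-\pi_u)}\;\partial G/\partial\pi_u$.
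Bessel's inequality, applied to each coordinate, and (\ref{eq:m}) give
$$\sum_{u \in S} \pi_u(1-\pi_u)
\Bigl|\frac{\partial G}{\partial \pi_u}\Bigr|^2
\le \EE\,|m(R_t)|^2 \le \frac{100}{e^2}\,r .$$
With $s = x_u^2$ we have $1-\pi_u \ge e^{-s}$, so that
$$\frac{(\partial_u \pi_u)^2}{\pi_u(1-\pi_u)} \le
\frac{4t^2 s\, e^{-2s}}{t(1-e^{-s})e^{-s}} = \frac{4ts}{e^s-1} \le 4t .$$
Hence $(\sum_u |\partial_u G|^2)^{1/2} \le 20\sqrt{tr}/e$. Integrating
over $t$ and using the triangle inequality, we find
$(\sum_u |\partial_u F|^2)^{1/2} \le
\frac{1}{40} \cdot \frac{2}{3} \cdot 20\sqrt{r}/e = \sqrt{r}/(3e)$.
\qed

\begin{Lemma}\label{lem:Push}
$\ip{x}{F(x)} \ge \frac18 \sum_{v \in S} \eta(x_v) - \frac{5}{128}\log N$.
\end{Lemma}
\Proof
Let $\phi(t) = \EE \log d(R_t)$. This is affine in each of the
probabilities $t\,\eta(x_v)$, and differentiation gives
$\phi'(t) = \sum_{v \in S} \eta(x_v)\, \EE \log p_v(R_t)$.
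We have $\phi(0) = \log N$ and $\phi(1) \ge 0$. As
$m_v \ge \log 25 + \log p_v$, it follows that
$$40 \sum_{v \in S} \eta(x_v) F_v(x) \ge
\log 25 \sum_{v \in S} \eta(x_v) - \log N .$$

Next, $\eta(s) \le \frac{16}{25}s$ for $s > 0$. Indeed, $\eta(s)/s$ is
largest when $u = s^2$ is the positive root of $e^u = 1+2u$, and there it
equals $2\sqrt{u}/(1+2u)$. This expression decreases for $u > \frac12$.
Since $e^{5/4} < \frac72$ the root exceeds $\frac54$, and the maximum is
less than $2\sqrt5/7 < \frac{16}{25}$.

As $F$ is nonnegative,
$\ip{x}{F(x)} \ge \frac{25}{16} \sum_v \eta(x_v)F_v(x)$. Finally,
$\frac{25}{16} \cdot \frac{1}{40} = \frac{5}{128}$ and
$\frac{5}{128}\log 25 > \frac18$.
\qed

So $F(z^+)$ tends to move $z$ away from the origin, which lowers the
Gaussian volume. It has the opposite effect when it falls on the support
of $z^-$. We show that this is paid for by a shortage of disjoint pairs.

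Let $\xi$ be the absolute value of a standard normal variable. For
$S \in \cS$ let $x_S$ be a random vector with support $S$ whose nonzero
coordinates are independent copies of $\xi$. Since
$\EE\,e^{-s\xi^2} = (1+2s)^{-1/2}$, we have
\begin{equation}\label{eq:moments}
\begin{split}
\lambda := \EE\,\eta(\xi) &= 1 - 3^{-1/2} = 0.42264\ldots,\\
\EE\,\eta(\xi)^2 &= 1 - 2 \cdot 3^{-1/2} + 5^{-1/2} = 0.29251\ldots.
\end{split}
\end{equation}

\begin{Lemma}\label{lem:Overlap}
For every $T \subseteq [n]$,
$$\sum_{S \in \cS,\; S \cap T = \emptyset}
\EE \exp\Bigl(1.76 \sum_{v \in T} F_v(x_S)\Bigr) \le N .$$
\end{Lemma}
\Proof
Choose $S$ uniformly from $\cS$, then $x = x_S$, and then the $U_v$.
Put $q(R) = \sum_{v \in T} p_v(R)$. We have
$1.76 \cdot \frac{1}{40} \cdot \frac{25}{e} = 1.1/e < \lambda$. By
(\ref{eq:m}), and Jensen's inequality for the expectation over the $U_v$,
the sum in the statement is at most
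$$N\;\EE\Bigl[ 1_{S \cap T = \emptyset}
\exp\Bigl(\lambda \int_0^1 q(R_s)\,ds\Bigr)\Bigr] .$$
This is at most $N\,\EE M_1$, where
$$M_t = 1_{R_t \cap T = \emptyset}
\exp\Bigl(\lambda \int_0^t q(R_s)\,ds\Bigr).$$

Consider the increasing process $(R_t)$ by itself, averaging over $x$.
Given $S$, the elements of $S$ enter independently, each before time $t$
with probability $\lambda t$. All members of $\cS$ have the same size, so
a history $(R_s)_{s \le t}$ has the same likelihood for all $S$ containing
$R_t$. Given the history, $S$ is therefore uniform among these members,
and a point $v \notin R_t$ enters at rate
$p_v(R_t)\,\lambda/(1-\lambda t)$. As long as $M_t$ is nonzero it grows at
relative rate $\lambda q(R_t)$, and it jumps to 0 at rate
$\lambda q(R_t)/(1-\lambda t)$. These rates are bounded, and
$$\frac{d}{dt}\,\EE M_t =
\Bigl(\lambda - \frac{\lambda}{1-\lambda t}\Bigr)\,\EE\,[M_t\,q(R_t)]
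\le 0 .$$
Hence $\EE M_1 \le \EE M_0 = 1$.
\qed

\section{The number of facets}\label{sec:Facets}
In this section we prove Proposition \ref{prop:Facets}, by applying
Lemma \ref{lem:Volume} to the deformation just constructed.

Write $z \in O(S,T)$ as $x-y$, with $x = z^+$ and $y = z^-$. Up to sign,
the partial derivatives of $\Psi$ are the vectors
$e_u + \partial_u F(x)$ for $u \in S$, and $e_u + \partial_u F(y)$ for
$u \in T$, where the $e_u$ are the unit vectors. Since
$\partial_u F_u = 0$, such a vector has squared length
$1 + |\partial_u F|^2 \le \exp(|\partial_u F|^2)$. By Hadamard's
inequality and Lemma \ref{lem:Slow},
$$J_\Psi(z) \le \exp\bigl(r/(9e^2)\bigr) < 1.0152^r .$$
Also
$$\tfrac12|\Psi(z)|^2 \ge \tfrac12|z|^2 + \ip{x}{F(x)} + \ip{y}{F(y)}
- \ip{y}{F(x)} - \ip{x}{F(y)} .$$
By Lemma \ref{lem:Push} this implies
$e^{-|\Psi(z)|^2/2} \le e^{-|z|^2/2}\,N^{5/64}\,B(x,y)\,B(y,x)$, where
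$$B(x,y) = \exp\Bigl(\ip{y}{F(x)} - \tfrac18\sum_v \eta(y_v)\Bigr).$$
The measure $(2\pi)^{-r}e^{-|z|^2/2}dz$ on $O(S,T)$ is $4^{-r}$ times
the law of $x_S - x_T$, with $x_S$ and $x_T$ independent. Use
$2B(x,y)B(y,x) \le B(x,y)^2 + B(y,x)^2$, and the symmetry of the sum in
$S$ and $T$. Then Lemma \ref{lem:Volume} yields
\begin{equation}\label{eq:main}
4^r \le 1.0152^r\, N^{5/64} \sum_{(S,T)} \EE\,B(x_S,x_T)^2 .
\end{equation}

Fix $x_S$. The expectation over $x_T$ is the product over $v \in T$ of
the numbers $\EE\, e^{s\xi}e^{-\eta(\xi)/4}$ with $s = 2F_v(x_S)$.
Here $0 \le s \le \frac{1}{20}\log 25 < 0.161$. The first factor
increases with $\xi$ and the second decreases, so by Chebyshev's
correlation inequality the expectation of their product is at most the
product of their expectations. For the first we have
$$\EE\,e^{s\xi} = e^{s^2/2}
\Bigl(1 + \sqrt{2/\pi}\int_0^s e^{-u^2/2}\,du\Bigr)
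\le \exp\bigl(s^2/2 + s\sqrt{2/\pi}\,\bigr) \le e^{0.88s},$$
since $\sqrt{2/\pi} < 0.798$. For the second, (\ref{eq:moments}) gives
$$\EE\,e^{-\eta(\xi)/4} \le
1 - \tfrac14\,\EE\,\eta(\xi) + \tfrac{1}{32}\,\EE\,\eta(\xi)^2 < 0.9035 .$$
Thus
$$\EE\,B(x_S,x_T)^2 \le
0.9035^r\;\EE\exp\Bigl(1.76\sum_{v \in T}F_v(x_S)\Bigr).$$
Summing over $S$ with Lemma \ref{lem:Overlap}, and then over $T$, we see
that the sum in (\ref{eq:main}) is at most $0.9035^rN^2$. Therefore
$$N^{133/64} \ge \Bigl(\frac{4}{1.0152 \cdot 0.9035}\Bigr)^r > 4.36^r .$$
Since $\frac{133}{64}\log 2.03 < 1.4715$ and $\log 4.36 > 1.4724$, we
find $N > 2.03^r$. This proves Proposition \ref{prop:Facets}, and with it
Theorems \ref{thm:Complex} and \ref{thm:Main}.
\qed

\section{Examples}\label{sec:Examples}
The base in our theorems cannot be larger than 3. The construction is
from \cite{KK,NW}. Let $n \ge 3k-2$, and partition $[n]$ into $k-1$
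triples, a point $a$, and $n-3k+2$ further points. For each triple take
the family of $k$-sets that contain at least two of its points, and for
each further point take its star. These are $n-2k+1$ intersecting
families. A $k$-set that is missed consists of $a$ and one point from each
triple. So for $n \ge 3k-2$ we now have
$$2.03^{k-1}/k < D(n,k) \le 3^{k-1}.$$
The constants in \S\ref{sec:Deformation} were chosen for ease of checking,
and we see no way to reach 3 by adjusting them.

\medskip
Without a deformation, Lemma \ref{lem:Volume} cannot give a base larger
than 2. Let $\cS$ consist of the facets of two $r$-dimensional cross
polytopes on disjoint vertex sets. Then $|\cS| = 2^{r+1}$, and there are
more than $4^r$ ordered pairs of disjoint members, so the inequality of
that lemma holds for the identity map. The estimate of \S\ref{sec:Facets}
shows that for large $r$ it fails for our $\Psi$.

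\section{Kneser hypergraphs}\label{sec:Hyper}
Alon, Frankl and Lov\'asz \cite{AFL} proved the following: if the
$k$-subsets of $[n]$ are coloured with $j$ colours, and
$n \ge qk + (q-1)(j-1)$, then some colour contains $q$ pairwise disjoint
sets. Their reduction to prime $q$ shows that for even $q$ exponentially
many sets may be left uncoloured.

\begin{Proposition}
Let $q \ge 2$ be even, $k \ge 2$, $j \ge 1$ and
$n \ge qk + (q-1)(j-1)$. If all but at most $2.03^{k-1}/k$ of the
$k$-subsets of $[n]$ are coloured with $j$ colours, then some colour
contains $q$ pairwise disjoint sets.
\end{Proposition}
\Proof
Put $l = 2k+j-1$. By Theorem \ref{thm:Main}, every $l$-set contains two
disjoint $k$-sets of the same colour. Give the $l$-set that colour.
Since $qk + (q-1)(j-1) = \frac q2\, l + (\frac q2 - 1)(j-1)$, the theorem
just quoted provides $q/2$ pairwise disjoint $l$-sets of one colour.
(For $q = 2$ this is trivial.) Together they contain the required $k$-sets.
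\qed

\end{document}
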